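\documentclass[aps,pra,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Witnesses of Multilevel Coherence for Fractional OAM Modes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive overlap criteria that certify basis-independent coherence of arbitrarily high dimension in fractional orbital angular momentum (OAM) modes with charge $0\le\ell\le1$. Earlier witnesses stopped at dimension three for these modes. Seven modes violate a linear inequality obeyed by all incoherent sets and all qutrits. Twelve modes certify coherence among four levels even if every overlap is wrong by $0.01$, and $3d+2$ modes certify coherence among more than $d$ levels. None of the criteria assumes pure states. We also prove that the largest dimension certifiable from overlaps known to within $\epsilon$ scales as $\epsilon^{-2/3}$, and that our criteria attain this scaling.
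\end{abstract}

\maketitle

\section{Introduction}

A paraxial beam with azimuthal phase $\exp(il\phi)$, $l\in\mathbb Z$, carries an orbital angular momentum (OAM) of $l\hbar$ per photon \cite{Allen}. A phase plate of non-integer charge $\ell$ produces instead a fractional mode, whose phase jumps along a direction $\alpha$ of the transverse plane \cite{Berry,Gotte}. Such a mode contains infinitely many integer components. For this reason, fractional modes have been used to probe high-dimensional entanglement \cite{Oemrawsingh}, and rotating phase plates to estimate the dimensionality of optical fields \cite{Pors}.

Coherence can be attributed to a set of states without choosing a basis: the set is coherent when no basis diagonalizes all of its members \cite{GalvaoBrod,Designolle}. Galv\~ao and Brod \cite{GalvaoBrod} showed that two-state overlaps witness both this property and the dimension of the set. The inequalities $h_n\le1$ of Refs.~\cite{WagnerIneq,Giordani} witness the two at once, and have been violated up to dimension five in a programmable interferometer \cite{Giordani}. More recent work has found the quantum maxima of the cycle inequalities, which qubits already attain \cite{Siddiqui}, and has characterized coherence through Bargmann invariants of higher order \cite{WagnerScenarios,WagnerGalvao,Wang}. The latter tests decide whether the states commute, but do not count the levels involved.

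Santos Junior \textit{et al.} \cite{Santos} brought overlap witnesses to fractional modes with $0\le\ell\le1$, a range that contains only two integer charges. They certified coherence and dimension three experimentally, and observed $h_4=1.13\pm0.01$. However, their numerical search for a violation of $h_5$ reached only $0.85$. They showed that five ideal modes can be linearly independent, by an argument that requires pure states and complex inner products. They left open the search for experimentally sensitive criteria that detect coherence together with dimension four or higher.

In this work, we provide such criteria for every dimension. We first enlarge the $h_n$ family to one with arbitrary integer weights, and find that the charges $0$, $1/2$ and $1$ suffice for dimensions four to nine. We then certify a stronger property, which a violation of $h_n\le 1$ does not imply: the states cannot be simultaneously block diagonalized with blocks of size $d$ or smaller. This takes $O(d)$ modes and tolerates an error of order $d^{-3/2}$ in each overlap. Finally, we show that no criterion, applied to any set of these modes, improves on the exponent $3/2$. All results are analytical, and the numbers quoted for the new witnesses are values of closed-form expressions.

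Section~\ref{sec:review} recalls the known witnesses and the overlaps of fractional modes. Section~\ref{sec:witnesses} presents the new inequalities, which hold for arbitrary quantum states. Section~\ref{sec:modes} applies them to fractional modes and determines the limit set by finite precision. Section~\ref{sec:conclusion} concludes, and the longer derivations are given in Appendices A to D.

\section{Review: Overlap Witnesses and Fractional Modes}
\label{sec:review}

Let $\{\rho_i\}$ be a finite set of density operators, with overlaps $r_{ij}=\tr(\rho_i\rho_j)$. We write $d_s$ for the dimension of the space spanned by their supports. For $n$ states $\rho_0,\dots,\rho_{n-1}$, the inequality
\begin{equation}
h_n=\sum_{i=1}^{n-1}r_{0i}-\sum_{1\le i<j\le n-1}r_{ij}\le1
\label{eq:hn}
\end{equation}
holds for incoherent sets \cite{WagnerIneq} and for sets with $d_s\le n-2$ \cite{Giordani}. Both facts are recovered in Sec.~\ref{sec:linear}.

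A fractional mode $\ket{\ell,\alpha}$ is obtained by multiplying a fixed Laguerre--Gaussian mode by
\begin{equation}
f_{\ell,\alpha}(\phi)=e^{i\ell(\phi-\alpha)}\times
\begin{cases}e^{2\pi i\ell},&0\le\phi<\alpha,\\ 1,&\alpha\le\phi<2\pi.\end{cases}
\end{equation}
The inner product of two modes is the angular average of $f^*_{\ell',\alpha'}f_{\ell,\alpha}$. Throughout the paper, as in Ref.~\cite{Santos}, the charges are restricted to $0\le\ell\le1$. The endpoints give two orthogonal integer modes, $\ket0$ and $\ket1$, which depend on $\alpha$ only through a global phase.

We need two special cases of the overlap formula derived in Ref.~\cite{Santos}. With $\sinc x=\sin x/x$,
\begin{align}
r&=\sinc^2[\pi(\ell-\ell')] &&\text{if }\alpha=\alpha'\text{ or }\ell'\in\{0,1\},\label{eq:sinc}\\
r&=1-4x(1-x)\sin^2(\pi\ell) &&\text{if }\ell=\ell'\text{ and }|\alpha-\alpha'|=2\pi x.\label{eq:parabola}
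\end{align}

\section{Witnesses of Multilevel Coherence}
\label{sec:witnesses}

In this section, we define the quantity to be certified and give three bounds on it. The first is linear and uses the same data as $h_n$. The other two also use the self-overlaps $r_{ii}$, and are better suited to noisy data.

\subsection{Coherence dimension}

We call \emph{coherence dimension} the smallest integer $D$ for which the Hilbert space splits into orthogonal blocks of dimension at most $D$, with every $\rho_i$ block diagonal. The number of blocks is unrestricted, and $D=\infty$ if no such splitting exists. A set is incoherent exactly when $D=1$, and always $D\le d_s$. Hence $D>d\ge1$ implies both coherence and $d_s>d$.

This block structure is the one that underlies the Koashi--Imoto decomposition \cite{KoashiImoto}, and $D$ can be viewed as a basis-independent relative of multilevel coherence \cite{Ringbauer}. A different notion, based on mixing low-dimensional ensembles, is studied in Ref.~\cite{Bernal}.

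The distinction between $D$ and $d_s$ matters. Take three pure qubit states with $r_{01}=r_{02}=3/4$ and $r_{12}=1/4$, and add $n-3$ states orthogonal to them and to each other. This set has $h_n=5/4$ for every $n$, although $D=2$. In particular, the value $h_4=1.13$ does not by itself show that three levels are superposed.

\subsection{Linear witnesses}
\label{sec:linear}

Assign a real weight $c_i$ to each state, and define
\begin{equation}
L_c=\sum_i c_i^2+2\sum_{i<j}c_ic_j\,r_{ij},\qquad s=\sum_i c_i .
\end{equation}
\emph{For integer weights with $s\ge1$, every set of states satisfies}
\begin{equation}
L_c\ge\frac{s^2}{d_s}\qquad\text{and}\qquad L_c\ge\frac{s}{D}.
\label{eq:linear}
\end{equation}
Thus $L_c<s$ witnesses coherence together with $d_s>s$, while $L_c<s/d$ witnesses $D>d$.

To prove the first bound, let $X=\sum_ic_i\rho_i$. Then $\tr X=s$, and $\tr X^2\le L_c$ because $r_{ii}\le1$, with equality for pure states. For any projector $\Pi$ of finite rank, the Cauchy--Schwarz inequality gives
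\begin{equation}
[\tr(\Pi X)]^2\le\tr\Pi\;\tr X^2\le L_c\tr\Pi .
\label{eq:cs}
\end{equation}
It suffices to take the projector onto the span of the states.

For the second bound, diagonalize each $\rho_i$ using eigenvectors that lie in single blocks. Draw one eigenvector for each $i$, independently, with probability equal to its eigenvalue. Only overlaps with $i\ne j$ enter $L_c$, so $L_c$ is the average of its values on the pure sets drawn. For each of these sets, $X=\bigoplus_bX_b$, and $s_b=\tr X_b$ is the total weight of the states in block $b$. Since $s_b$ is an integer,
\begin{equation}
L_c=\sum_b\tr X_b^2\ge\frac1D\sum_bs_b^2\ge\frac1D\sum_b|s_b|\ge\frac sD ,
\end{equation}
which completes the proof.

The weights $c=(-1,1,\dots,1)$ give $s=n-2$ and $L_c=n-2h_n$, so that $L_c\ge s$ becomes Eq.~\eqref{eq:hn}. For $D=1$, the second bound is of the hypermetric type familiar from cut and partition polytopes \cite{Grotschel,DezaLaurent}. The first is a signed version of the trace bound on completely positive semidefinite rank \cite{Prakash}. What we add to these is the dependence on $D$, and weights for which fractional modes give violations.

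\subsection{Witnesses with self-overlaps}

The self-overlap $r_{ii}$ is measured like any other overlap, using two independent preparations of $\rho_i$. Let
\begin{equation}
\eta=\max_i(1-r_{ii}).
\end{equation}
The largest eigenvalue of each $\rho_i$ is at least $r_{ii}\ge1-\eta$.

\emph{Suppose that the pairs with $r_{ij}>2\eta$ form a connected graph on the set of states. Let the weights be real, with $s>\eta c_+$, where $c_+$ is the sum of the positive weights. Then}
\begin{equation}
D\ge\frac{(s-\eta c_+)^2}{L_c}.
\label{eq:connected}
\end{equation}
Indeed, choose for each state a leading eigenvector lying in a single block. If those of $\rho_i$ and $\rho_j$ lie in different blocks, they are orthogonal, and $r_{ij}\le1-(1-\eta)^2\le2\eta$. By connectedness, all of them lie in the same block. Its projector $\Pi$ satisfies $1-\eta\le\tr(\Pi\rho_i)\le1$, so $\tr(\Pi X)\ge s-\eta c_+$. Equation~\eqref{eq:cs} now gives the result.

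Our last witness concerns a reference state $\rho_0$ and a ring of states $\rho_1,\dots,\rho_N$, with $\rho_{N+1}\equiv\rho_1$. The increments $\Delta_j=\rho_{j+1}-\rho_j$ have the Gram matrix
\begin{equation}
K_{ij}=\tr(\Delta_i\Delta_j)=r_{i+1,j+1}-r_{i+1,j}-r_{i,j+1}+r_{ij}.
\label{eq:K}
\end{equation}
Let $\kappa_1\ge\kappa_2\ge\cdots$ be its eigenvalues, padded with zeros, and let $g_j=K_{jj}/2\in[0,1]$. We prove in Appendix~A that \emph{every set with $D\le d$ satisfies the ring inequality}
\begin{equation}
A\equiv\sum_{j=1}^N\left(g_j\,r_{0j}-9\eta\sqrt{g_j}\right)\;\le\;\kappa_1+\frac12\sum_{\mu=2}^{2d-1}\kappa_\mu\equiv B_d .
\label{eq:ring}
\end{equation}
Both sides depend only on overlaps. The number of eigenvalues on the right reflects the fact that a pure state can move in only $2d-2$ real directions within its block.

For comparison, witnesses based on the rank of a data matrix \cite{Prakash,Rico} use $\operatorname{rank}(r_{ij})\le d_s^2$. They need more than $d^2$ states to exclude dimension $d$, and the rank alone says nothing about coherence.

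\section{High-Dimensional Coherence of Fractional OAM Modes}
\label{sec:modes}

We now evaluate these witnesses on fractional modes. We say that a set of states \emph{reproduces a set of modes within $\epsilon$} if each of its overlaps, including the self-overlaps, differs from the ideal value by at most $\epsilon$. Nothing else is assumed about the states or about the errors.

\subsection{No violation of $h_n$ for $n\ge6$}

We begin by showing that increasing $n$ in Eq.~\eqref{eq:hn} does not help. Let $\Pi=\ket0\bra0+\ket1\bra1$, and write $\ell=(1+u)/2$ with $|u|\le1$. By Eq.~\eqref{eq:sinc},
\begin{equation}
\bra{\ell,\alpha}\Pi\ket{\ell,\alpha}=\frac8{\pi^2}(1+u^2)\left[\frac{\cos(\pi u/2)}{1-u^2}\right]^2\ge\frac8{\pi^2}>0.8,
\end{equation}
a bound also known from phase estimation \cite{Brassard}. It holds because the bracket equals $\prod_{j\ge1}[1-u^2/(2j+1)^2]\ge1-u^2/4$, and $(1+u^2)(1-u^2/4)^2\ge(1+u^2)(1-u^2/2)\ge1$.

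Take $c=(-1,1,\dots,1)$ and $m=n-1\ge5$. Then $\tr(\Pi X)\ge0.8m-1$, and Eq.~\eqref{eq:cs} gives
\begin{equation}
n-2h_n\ge\tfrac12(0.8m-1)^2>m-1=n-2 .
\end{equation}
Therefore \emph{fractional modes satisfy $h_n<1$ for all $n\ge6$}. The case $n=5$ is not covered by this argument, and rests on the numerical search of Ref.~\cite{Santos}.

The obstacle is that all the modes are concentrated on the same two levels. This suggests subtracting both of these levels with large negative weights.

\subsection{Witnessing dimensions four to nine}

Take the $N$ modes $\ket{\tfrac12,2\pi j/N}$, $j=0,\dots,N-1$, with weight $1$, and the modes $\ket0$ and $\ket1$ with weight $-k$. Then $s=N-2k$. By Eq.~\eqref{eq:parabola}, the half-integer modes contribute $N\sum_{j=0}^{N-1}(1-2j/N)^2=(N^2+2)/3$ to $L_c$. Each of them has overlap $4/\pi^2$ with each integer mode. Hence
\begin{equation}
L_c=\frac{N^2+2}{3}-\frac{16Nk}{\pi^2}+2k^2 .
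\label{eq:wheel}
\end{equation}
For $N=5$ and $k=1$ we obtain
\begin{equation}
L_c=11-\frac{80}{\pi^2}\approx2.894<3=s .
\end{equation}
These seven modes therefore \emph{certify coherence and dimension at least four}, the first case left open in Ref.~\cite{Santos}. Table~\ref{tab:wheel} lists violations up to dimension nine. For the nine-mode set, independent errors of standard deviation $0.01$ in the overlaps give $L_c$ a standard deviation of $0.01\sqrt{372}\approx0.19$, against a margin of $0.70$.

\begin{table}[h]
\caption{Violations of $L_c\ge s$ by modes of charge $0$, $1/2$ and $1$, from Eq.~\eqref{eq:wheel}. Each row certifies coherence and the stated dimension of the span.}
\label{tab:wheel}
\begin{tabular}{cccccc}
\hline\hline
$N$&$k$&Modes&Bound $s$&$L_c$&$d_s$ at least\\
\hline
5&1&7&3&2.894&4\\
7&2&9&3&2.304&4\\
10&3&12&4&3.366&5\\
13&4&15&5&4.701&6\\
18&6&20&6&5.584&7\\
23&8&25&7&6.710&8\\
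30&11&32&8&7.691&9\\
\hline\hline
\end{tabular}
\end{table}

The same family certifies the coherence dimension, with a guarantee against worst-case errors. Take $N=10$ and $k=2$, so that $s=6$, $c_+=10$, and ideally $L_c=42-320/\pi^2<9.58$. Suppose these twelve modes are reproduced within $0.01$. Since $2\sum_{i<j}|c_ic_j|=178$, we have $L_c<11.36$. Moreover, $\eta\le0.01$, and each overlap between an integer and a half-integer mode exceeds $0.39$, so the required graph is connected. Equation~\eqref{eq:connected} gives
\begin{equation}
D\ge\frac{5.9^2}{11.36}>3 .
\label{eq:twelve}
\end{equation}
Thus \emph{any states that reproduce these twelve modes within $0.01$ have $D\ge4$}.

The tolerance $0.01$ equals the statistical uncertainty reported in Ref.~\cite{Santos}. The systematic deviations reported there are larger, so meeting this guarantee would require better mode preparation. The inequalities themselves remain valid whatever states are prepared.

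\subsection{Witnessing arbitrary dimension}

The linear witnesses reach every coherence dimension. In Appendix~B we show that, \emph{for each $d\ge3$, the $4d+1$ modes $\ket{j/(4d),0}$, $j=0,\dots,4d$, admit explicit integer weights with}
\begin{equation}
s=1,\qquad L_c<\frac{4}{4d+1}<\frac1d .
\label{eq:alld}
\end{equation}
By Eq.~\eqref{eq:linear}, this certifies $D>d$. Since the witness is linear, it also excludes averages of overlaps over different sets with $D\le d$, such as those produced by correlated drifts of the source. However, the weights are very large, so this construction is very sensitive to errors.

The ring inequality is far more tolerant. Consider the modes
\begin{equation}
\ket{\psi_0}=\ket0,\qquad\ket{\psi_j}=\ket{\tfrac13,2\pi(j-1)/N},\quad j=1,\dots,N,
\label{eq:ringmodes}
\end{equation}
which require a single rotating phase plate. Here $r_{0j}=27/(4\pi^2)$. Along the ring, $r_{ij}=1-3m/N+3m^2/N^2$, with $m=(i-j)\bmod N$. Taking second differences in Eq.~\eqref{eq:K}, we find
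\begin{equation}
K_{ij}=\frac6N\,\delta_{ij}-\frac6{N^2}.
\end{equation}
This matrix has $N-1$ eigenvalues equal to $6/N$ and one equal to zero. For $N\ge2d$, it follows that
\begin{equation}
A=\frac{81}{4\pi^2}\,\frac{N-1}{N},\qquad B_d=\frac{6d}{N}.
\label{eq:ideal}
\end{equation}
Since $81/(4\pi^2)>2$, the choice $N=3d+1$ violates Eq.~\eqref{eq:ring}. Hence \emph{$3d+2$ fractional modes certify $D>d$, for every $d\ge1$}. At least $d+1$ modes are needed by any method, so this number is optimal within a factor of three.

A longer ring leaves room for errors. In Appendix~C we show that, \emph{for $d\ge3$ and $N=6d$, any states that reproduce the modes \eqref{eq:ringmodes} within}
\begin{equation}
\epsilon\le\frac{1}{50\,d^{3/2}}
\label{eq:tolerance}
\end{equation}
\emph{violate Eq.~\eqref{eq:ring}, and therefore have $D>d$.}

\subsection{Certifiable dimension at finite precision}

Could other modes, or other witnesses, do substantially better? For a finite set of fractional modes, consider the smallest $D$ among all sets of states that reproduce it within $\epsilon$. This is the most that any criterion can certify from knowing the overlaps to that accuracy. Let $D^*(\epsilon)$ be the supremum of this number over all finite sets of modes with $0\le\ell\le1$. \emph{For all $0<\epsilon\le0.01$,}
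\begin{equation}
0.07\,\epsilon^{-2/3}<D^*(\epsilon)\le108\,\epsilon^{-2/3}.
\label{eq:law}
\end{equation}

For the lower bound, let $z=(50\epsilon)^{-2/3}>0.07\,\epsilon^{-2/3}$. If $z\ge3$, Eq.~\eqref{eq:tolerance} holds with $d=\lfloor z\rfloor$, so $D^*\ge\lfloor z\rfloor+1>z$. If $z<3$, Eq.~\eqref{eq:twelve} gives $D^*\ge4>z$.

For the upper bound, Appendix~D assigns to all fractional modes, simultaneously, unit vectors in a space of dimension at most $108\,\epsilon^{-2/3}$. Every complex inner product changes by at most $\epsilon/2$, and therefore every overlap by at most $\epsilon$.

Because $D\le d_s$, and the construction bounds $d_s$, Eq.~\eqref{eq:law} holds equally for the dimension of the span. Moreover, a Bargmann invariant of $m$ pure states is a product of $m$ inner products, so it changes by at most $m\epsilon/2$. Measuring invariants of any fixed order therefore cannot improve the exponent.

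\section{Conclusion}
\label{sec:conclusion}

We have shown that two-mode overlaps certify coherence of any dimension in fractional OAM modes with $0\le\ell\le1$, which answers the question raised in Ref.~\cite{Santos}. The $h_n$ inequalities fail for $n\ge6$ because the modes are concentrated on two levels, and integer weights that subtract those levels restore the violation. The ring inequality goes further, and bounds the number of levels that are actually superposed. It uses a number of modes that is optimal up to a constant factor, and its tolerance to errors has the optimal exponent.

Several questions remain. The constants in Eq.~\eqref{eq:law} are far apart, and we have not optimized them. Equations~\eqref{eq:connected} and \eqref{eq:ring} are nonlinear, so they assume that the data come from one fixed set of possibly mixed states. We do not know whether a linear witness can tolerate errors that decrease only polynomially with $d$. On the experimental side, the nine- and twelve-mode tests need only the pairwise measurements already demonstrated in Ref.~\cite{Santos}.

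\section*{Appendix A: Derivation of the ring inequality}

Let $Y=\sum_j\Delta_j^2$. We show that $A\le\tr(\rho_0Y)\le B_d$. We denote the operator norm by $\|\cdot\|_\infty$ and the Hilbert--Schmidt norm by $\|\cdot\|_2$.

We start with the upper bound. Let $\ket{e_1}$ be a unit vector in a block of dimension $d'\le d$, and complete it to an orthonormal basis $\{\ket{e_a}\}$ of that block. Define $E_1=\ket{e_1}\bra{e_1}$, and let $E_2,\dots,E_{2d'-1}$ be the operators
\begin{equation}
\frac{\ket{e_1}\bra{e_a}+\ket{e_a}\bra{e_1}}{\sqrt2},\qquad
\frac{i\ket{e_1}\bra{e_a}-i\ket{e_a}\bra{e_1}}{\sqrt2},\qquad a=2,\dots,d'.
\end{equation}
The $E_\mu$ are orthonormal in the real space of Hermitian operators. Since $\Delta_j$ is block diagonal,
\begin{equation}
\bra{e_1}\Delta_j^2\ket{e_1}=\sum_{a=1}^{d'}|\bra{e_a}\Delta_j\ket{e_1}|^2
=[\tr(E_1\Delta_j)]^2+\frac12\sum_{\mu=2}^{2d'-1}[\tr(E_\mu\Delta_j)]^2 .
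\end{equation}
The linear map $S(E)=\sum_j\Delta_j\tr(\Delta_jE)$ is positive semidefinite and has the same nonzero eigenvalues as $K$. Writing $S_{\mu\mu}=\tr[E_\mu S(E_\mu)]$ and summing over $j$, we get
\begin{equation}
\bra{e_1}Y\ket{e_1}=\frac12S_{11}+\frac12\sum_{\mu=1}^{2d'-1}S_{\mu\mu}
\le\frac12\kappa_1+\frac12\sum_{\mu=1}^{2d-1}\kappa_\mu=B_d .
\end{equation}
Here we used Ky Fan's principle: a sum of $m$ diagonal elements of a symmetric operator is at most the sum of its $m$ largest eigenvalues \cite{Bhatia}. As $\rho_0$ is a mixture of vectors lying in single blocks, $\tr(\rho_0Y)\le B_d$.

We turn to the lower bound. Let $P_j$ project onto a leading eigenvector of $\rho_j$, with eigenvalue $\lambda_j\ge1-\eta$. The operator $\rho_j-P_j$ has one eigenvalue $\lambda_j-1$, and its other eigenvalues are nonnegative and sum to $1-\lambda_j$. Therefore
\begin{equation}
\|\rho_j-P_j\|_\infty\le\eta,\qquad\|\rho_j-P_j\|_2\le\sqrt2\,\eta .
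\label{eq:nearpure}
\end{equation}

Fix $j$, and set $\Gamma=P_{j+1}-P_j$, $\gamma=\|\Gamma\|_2^2/2$ and $p=\tr(\rho_0P_j)$. The operator $\Gamma$ is traceless and supported on the span of two vectors. Its square is thus $\gamma$ times the projector onto that span, and so $\Gamma^2\ge\gamma P_j$. Equation~\eqref{eq:nearpure} gives $\sqrt\gamma\ge\sqrt{g_j}-2\eta$ and $r_{0j}-\eta\le p\le1$. Using also $\|\Delta_j-\Gamma\|_\infty\le2\eta$ and $\|\sqrt{\rho_0}\|_2=1$, we obtain
\begin{equation}
\|\Delta_j\sqrt{\rho_0}\|_2\ge\|\Gamma\sqrt{\rho_0}\|_2-2\eta\ge\sqrt{\gamma p}-2\eta\ge\sqrt{g_jp}-4\eta .
\end{equation}
For nonnegative numbers, $v\ge a-b$ implies $v^2\ge a^2-2ab$. Hence
\begin{equation}
\tr(\rho_0\Delta_j^2)\ge g_jp-8\eta\sqrt{g_j}\ge g_jr_{0j}-9\eta\sqrt{g_j},
\end{equation}
where the last step uses $g_j\le\sqrt{g_j}$. Summing over $j$ gives $\tr(\rho_0Y)\ge A$.

\section*{Appendix B: Integer weights for arbitrary dimension}

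The construction adapts the Chebyshev design of narrow antenna patterns \cite{Dolph}, with an additional rounding step. Let $M=2d\ge6$ and $n=2M+1$, and relabel the charges as $\ell_j=(M+j)/(2M)$, $j=-M,\dots,M$. Since $\sinc^2(\pi\nu)=\int_{-1}^1(1-|t|)e^{2\pi i\nu t}dt$, Eq.~\eqref{eq:sinc} gives
\begin{equation}
L_c=\int_{-1}^1(1-|t|)\,|C(t)|^2dt,\qquad C(t)=\sum_{j=-M}^Mc_je^{i\pi jt/M},\qquad s=C(0).
\end{equation}
Define
\begin{equation}
y(t)=2-e^{i\pi t/M}-e^{-i\pi t/M}=4\sin^2\frac{\pi t}{2M}.
\end{equation}
If $C$ is a polynomial in $y$ of degree at most $M$, with integer coefficients and constant term $1$, then the $c_j$ are integers and $s=1$.

Let $x=\sin[\pi t/(2M)]/\sin[\pi/(2M)]$. By concavity of the sine, $|t|\le|x|\le1$ for $|t|\le1$. Because $n$ is odd,
\begin{equation}
q=\frac{\sin(n\arcsin x)}{nx}
\end{equation}
is an even polynomial in $x$ of degree $2M$, equal to $1$ at $x=0$. From $|\sin n\theta|\le\min(1,n|\sin\theta|)$ we have $|q|\le\min[1,1/(n|t|)]$.

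As $x^2=y(t)/y(1)$, we can write $q=1+\sum_{m=1}^Ma_my^m$. We define $C$ by rounding each $a_m$ to a nearest integer. Since $y\le\pi^2t^2/M^2<1/2$,
\begin{equation}
|C-q|\le\frac12\sum_{m\ge1}y^m\le y\le\frac{\pi^2t^2}{M^2}.
\end{equation}
Consequently,
\begin{align}
L_c&\le2\int_0^1(1-t)\left[\min\left(1,\frac1{n^2t^2}\right)+\frac{2\pi^2t}{nM^2}+\frac{\pi^4t^4}{M^4}\right]dt\notag\\
&=\frac4n-\frac1{n^2}\left[3+2\ln n-\frac{2\pi^2n}{3M^2}-\frac{\pi^4n^2}{15M^4}\right].
\end{align}
The two subtracted terms in the last bracket decrease with $M$, and their sum is below $4$ at $M=6$. The bracket is therefore positive, which proves Eq.~\eqref{eq:alld}.

\section*{Appendix C: Error bound for the ring}

Let $N=6d$ with $d\ge3$, and mark ideal values with a bar. Equation~\eqref{eq:ideal} gives
\begin{equation}
\bar A-\bar B_d\ge\frac{81}{4\pi^2}\,\frac{17}{18}-1>0.93 .
\end{equation}
Suppose the modes are reproduced within an $\epsilon$ obeying Eq.~\eqref{eq:tolerance}, so that $\eta\le\epsilon\le1/N$. Since $g_j=(r_{jj}+r_{j+1,j+1})/2-r_{j,j+1}$ and self-overlaps cannot exceed $1$, we have $\bar g-2\epsilon\le g_j\le\bar g+\epsilon$, where $\bar g=3(N-1)/N^2$. It follows that $g_j\le4/N$ and $g_jr_{0j}\ge\bar g\,\bar r_{0j}-(\bar g+2)\epsilon$. Summing over the ring,
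\begin{equation}
A\ge\bar A-\bigl(3+2N+18\sqrt N\bigr)\epsilon .
\end{equation}

Each entry of $K$ changes by at most $4\epsilon$, so $\|K-\bar K\|_2\le4N\epsilon$. The Hoffman--Wielandt inequality for symmetric matrices states that $\sum_\mu(\kappa_\mu-\bar\kappa_\mu)^2\le\|K-\bar K\|_2^2$ \cite{Bhatia}. The squares of the coefficients in $B_d$ sum to $(d+1)/2$, so the Cauchy--Schwarz inequality gives
\begin{equation}
B_d\le\bar B_d+4N\epsilon\sqrt{(d+1)/2}.
\end{equation}
The violation is thus reduced by at most
\begin{equation}
\left[3+12d+18\sqrt{6d}+24d\sqrt{(d+1)/2}\right]\epsilon\le42\,d^{3/2}\epsilon\le0.84 .
\end{equation}
The first step holds because the bracket divided by $d^{3/2}$ decreases with $d$ and is below $42$ at $d=3$. Hence $A>B_d$.

\section*{Appendix D: A low-dimensional model for all fractional modes}

We keep the coarse angular structure of each mode exactly, and store its fine structure in nearly orthogonal vectors. A similar gain of one half in the exponent, relative to plain truncation, occurs in Kashin's estimates of widths of function classes \cite{Kashin}. Low-dimensional approximations of general overlap matrices are studied in Ref.~\cite{Abbasi}.

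Represent each mode by $F(t)=e^{-i\pi t}f_{\ell,\alpha}(2\pi t)$ in $L^2[0,1)$. This preserves all inner products. Let $u=\pi|\ell-1/2|\le\pi/2$. Away from the phase step $|F'|=2u$, and the step has size $2\sin(\pi\ell)=2\cos u$. The total variation of $F$ is therefore at most $2u+2\cos u\le\pi$.

Fix an odd prime $p$. We expand $F$ in the orthonormal Haar basis built on $p$ equal intervals. Its coarse elements are the normalized indicator functions of these intervals. At each level $j\ge0$, we divide $[0,1)$ into $p2^j$ intervals $I$ of length $h_j=1/(p2^j)$. Each $I$ contributes the function equal to $h_j^{-1/2}$ on its left half $I_-$ and to $-h_j^{-1/2}$ on its right half. The corresponding coefficient of $F$ satisfies
\begin{equation}
|a_I|=h_j^{-1/2}\left|\int_{I_-}[F(t)-F(t+h_j/2)]\,dt\right|\le\tfrac12h_j^{1/2}\,V_I ,
\end{equation}
where $V_I$ is the variation of $F$ on $I$. The moduli of the coefficients at level $j$ thus sum to at most $(\pi/2)(p2^j)^{-1/2}$.

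Choose $J$ with $p/2<2^J\le p$. Summing geometric series over the levels gives
\begin{equation}
\Bigl(\sum_{\text{all }I}|a_I|\Bigr)^2\le\frac{\pi^2(2+\sqrt2)^2}{4p}<\frac{29}{p},\qquad
\sum_{\text{levels }j\ge J}|a_I|^2\le\frac{\pi^2}{2p\,2^J}<\frac{\pi^2}{p^2}.
\label{eq:haar}
\end{equation}

There are $p(2^J-1)<p^2$ intervals at levels $j<J$. Assign to each of them a different vector $v_I$ from the $p^2$ unit vectors in $\mathbb C^p$ with components
\begin{equation}
v^{(a,b)}_m=p^{-1/2}e^{2\pi i(am^2+bm)/p},\qquad a,b,m\in\{0,\dots,p-1\}.
\end{equation}
These vectors form $p$ mutually unbiased bases, so distinct ones have inner products of modulus $0$ or $p^{-1/2}$ \cite{Wootters}. Define $\tilde F\in\mathbb C^p\oplus\mathbb C^p$ by placing the coarse coefficients of $F$ in the first summand, and $\sum_Ia_Iv_I$, summed over levels $j<J$, in the second.

For two modes $F$ and $G$, the inner product changes only through the cross terms between distinct $v_I$ and through the omitted levels. By Eq.~\eqref{eq:haar},
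\begin{equation}
\bigl|\langle\tilde F|\tilde G\rangle-\langle F|G\rangle\bigr|\le\frac{29}{p^{3/2}}+\frac{\pi^2}{p^2}\le\frac{35}{p^{3/2}}\equiv\delta .
\label{eq:delta}
\end{equation}
By Bertrand's postulate, we can choose $p$ between $27\epsilon^{-2/3}$ and $54\epsilon^{-2/3}$. Since $27^{3/2}>140$, this gives $\delta\le\epsilon/4$.

It remains to normalize the vectors. Equation~\eqref{eq:delta} with $F=G$ shows that the squared norms lie in $[1-\delta,1+\delta]$, and hence so does $\nu=\|\tilde F\|\,\|\tilde G\|$. The normalized inner product $w=\langle\tilde F|\tilde G\rangle/\nu$ has $|w|\le1$, so $|w-\nu w|\le\delta$. Therefore $|w-\langle F|G\rangle|\le2\delta\le\epsilon/2$, in a space of dimension $2p\le108\,\epsilon^{-2/3}$.

\end{document}
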